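\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\pl}{\partial}
\newcommand{\CC}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\res}{res}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\unskip}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\title{The infinite Calogero-Moser hierarchy and the KP hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Airault, McKean and Moser \cite{amm} found the Calogero-Moser system in the
motion of poles of K-dV solutions, and Krichever \cite{kr78,kr80} and the
Chudnovskys \cite{cc} did the same for the KP equation. Shiota \cite{sh}
carried the correspondence over to the hierarchies. Given finitely many pairs
$(x_i,\xi_i)$ with distinct $x_i$, let $X=\diag(x_i)$ and let $Y$ be the Moser
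matrix, $Y_{ii}=\xi_i$, $Y_{ij}=1/(x_i-x_j)$. He showed that
\begin{equation}
\det\Bigl(-X+\sum_{n\ge1}nt_n(-Y)^{n-1}\Bigr)
\label{det}
\end{equation}
is a KP $\tau$-function whose zeros in $t_1$ move with the Hamiltonians
$\tr(-Y)^n$, and that every $\tau$-function which is a monic polynomial in
$t_1$, with simple zeros initially, has this form. Wilson \cite{wi} included
collisions. The trigonometric hierarchy was treated by Haine \cite{ha} and
Zabrodin \cite{za}, and the elliptic one by Prokofev and Zabrodin \cite{pz}.
Ben-Zvi and Nevins \cite{bn} gave a geometric account of all three cases.

In these results $\tau$ has finitely many zeros, or finitely many modulo
periods. This leaves out the theta function of a general curve of genus
$\ge2$. For that case Krichever \cite{kr05} wrote the $t_2$-motion of the zeros
as an infinite Calogero-Moser system. He regarded this system as purely formal,
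and asked whether the underlying equations have a general theory. Here we prove
the correspondence for {\em all flows and infinitely many zeros, without
periodicity}, under a growth condition which all the solutions just mentioned
satisfy. The statement needs three definitions.

Write $x=t_1$, $t'=(t_2,t_3,\dots)$ and $\pl_n=\pl/\pl t_n$. Our
$\tau$-functions are formal power series in $t'$ whose coefficients are entire
in $x$. Limits of such series are taken coefficientwise, locally uniformly in
$x$. A simple zero of $\tau(x,0)$ extends to a zero $x_i(t')$ of $\tau$. We put
$\xi_i=\frac12\pl_2x_i$ and call the pairs $(x_i(0),\xi_i(0))$ the {\it Cauchy
data\/} of $\tau$. We say that $\tau$ is {\it tame\/} if
\begin{itemize}
\item the zeros of $\tau(x,0)$ are simple, and their number in a disc of radius
$1$ is bounded;
\item for all $\delta,\eps>0$, each partial derivative of $\log\tau$ of order
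$\ge2$, taken at $t'=0$, is $O((1+|x|)^\eps)$ at distance $\ge\delta$ from the
zeros.
\end{itemize}
From now on a bound containing $\eps$ is asserted for every $\eps>0$.

A {\it configuration\/} is a family of pairs $(x_i,\xi_i)\in\CC^2$ in which the
$x_i$ are distinct and their number in a disc of radius $1$ is bounded. It can
be split into {\it clusters\/} $S_\nu$ (see Section 2): the positions in
$S_\nu$ lie in a disc $|x-a_\nu|<\rho_\nu$ with $0<\rho_0\le\rho_\nu\le1$, and
the discs $|x-a_\nu|\le4\rho_\nu$ are disjoint. We fix such a splitting and let
$S(R)$ be the union of the clusters with $|a_\nu|\le R$. The configuration is
{\it tame\/} if the eigenvalues of the Moser matrix of $S_\nu$ are
$O((1+|a_\nu|)^\eps)$. The proof will show that this does not depend on the
splitting. If $\inf_{i\ne j}|x_i-x_j|>0$, it says only that
$\xi_i=O((1+|x_i|)^\eps)$.

Lastly, a {\it change of spectral parameter\/} is a formal series
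$k(z)=z+\sum_{j\ge1}\alpha_jz^{-j}$. Put
$$
k(z)^n=\sum_{m\le n}c_{nm}z^m,\qquad f_n(z)=\sum_{m=1}^nc_{nm}z^m,
$$
so that $f_1=z$, $f_2=z^2$, $f_3=z^3+3\alpha_1z$. It is known that $k$ acts on
$\tau$-functions by
\begin{equation}
\tau^k(t)=e^{Q_k(t)}\tau(\tilde t),\qquad
\sum\tilde t_mz^m=\sum t_nf_n(z),
\label{tauk}
\end{equation}
where $Q_k$ is a quadratic form. We call the functions $e^{\ell(t)}\tau^k$,
with $\ell$ affine linear, {\it equivalent\/} to $\tau$. They have the same
Cauchy data as $\tau$.

\begin{theorem}
$(1)$ The Cauchy data of a tame $\tau$-function of the KP hierarchy form a tame
configuration. Conversely, every tame configuration comes from a tame
$\tau$-function, which is unique up to equivalence.

$(2)$ Let $x_i(t')$, $\xi_i(t')$ be formal power series whose values at $t'=0$
form a tame configuration. They are the zeros and momenta of a tame
$\tau$-function if and only if they obey the infinite Calogero-Moser hierarchy,
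in the following sense. There are changes of parameter $k_R$, with polynomials
$f_{n,R}$, such that the solution of the finite hierarchy
\begin{equation}
\pl_nx_i=\frac{\pl H_{n,R}}{\pl\xi_i},\quad
\pl_n\xi_i=-\frac{\pl H_{n,R}}{\pl x_i},\quad
H_{n,R}=\tr f_{n,R}(-Y),\quad n\ge2,
\label{cm}
\end{equation}
with initial value $S(R)$ tends to $(x_i(t'),\xi_i(t'))$ for each $i$ as
$R\to\infty$.

The $k_R$ can then be chosen so that each of their coefficients is $O(R^\eps)$
and the error in each Taylor coefficient of $x_i$, $\xi_i$ is $O(R^{-1+\eps})$.
If $\#\{i:|x_i(0)|\le r\}=O(r^{2-\lambda})$ for some $\lambda>0$, they can
instead be chosen independent of $R$, and one can take $k_R=z$ for a suitable
$\tau$ in the equivalence class.

$(3)$ Let $\sigma(t_1,t_2,t_3)$ be a tame solution of the KP equation
$(D_1^4+3D_2^2-4D_1D_3)\sigma\cdot\sigma=0$ with tame Cauchy data. Then, up to
a factor independent of $t_1$, it extends to a tame $\tau$-function of the KP
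hierarchy.
\end{theorem}

The changes of parameter are a renormalization which cannot be omitted. Take for
$x_i$ the Gaussian integers in a quadrant, and $\xi_i=0$. On $S(R)$ the
Hamiltonian $\tr(-Y)^3$ gives the velocity $3\sum_{j\ne i}(x_i-x_j)^{-2}$, whose
modulus grows like $3\log R$. By the theorem, one new constant for each flow
removes all such divergences. Also, polynomial growth would not suffice in the
definition of a tame $\tau$. The solution whose Lax operator satisfies
$L^2=\pl_x^2+2x$ at $t'=0$ has no zeros and has polynomial logarithmic
derivatives, but it is not equivalent to $1$.

Formula (\ref{det}) extends as follows.

\begin{corollary}
Let $X_R$, $Y_R$ be the matrices of $S(R)$. Every tame $\tau$-function has the
form
\begin{equation}
\tau(t)=\lim_{R\to\infty}e^{q_R(t)}
\det\Bigl(-X_R+\sum_{n\ge1}t_nf_{n,R}'(-Y_R)\Bigr),\qquad\deg q_R\le2.
\label{limit}
\end{equation}
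If the Moser matrix $Y$ of the whole configuration is bounded on $\ell^2$, and no
$x_i$ is $0$, then $\tau$ is equivalent to the regularized determinant
\begin{equation}
\det\nolimits_2\Bigl(I-X^{-1}\sum_{n\ge1}nt_n(-Y)^{n-1}\Bigr),
\label{det2}
\end{equation}
which is entire in any finite set of time variables.
\end{corollary}

Formula (\ref{limit}) is obtained in the proof of the theorem. If $Y$ is
bounded, then $\sum_{j\ne i}|x_i-x_j|^{-2}\le\|Y\|^2$, so $X^{-1}$ is
Hilbert-Schmidt. The compressions $Y_R^*$ are bounded by $\|Y\|$ and tend
strongly to $Y^*$. Hence $X_R^{-1}Y_R^n\to X^{-1}Y^n$ in the Hilbert-Schmidt
norm, in which $\det_2$ is continuous \cite[Ch.~9]{si}. Thus (\ref{det2}) is a
limit of determinants (\ref{det}) multiplied by factors $e^{\ell(t)}$, and is a
$\tau$-function with the given Cauchy data. It is tame by criterion (T) of
Section 2, since at distance $\ge\delta$ from the zeros the functions
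(\ref{vtr}) are bounded by $n\|Y\|^{n-1}(\delta^{-2}+4\|Y\|^2)$. Part (1) now
gives the equivalence.

By Hilbert's inequality in the form of \cite{mv}, formula (\ref{det2}) applies
to every uniformly separated set of real $x_i$ with bounded $\xi_i$.

The trigonometric and elliptic solutions with simple zeros are tame by (T),
because for them $\pl_1\pl_n\log\tau$ is a constant plus a combination of
translates of $\sinh^{-2}$ or $\wp$. The class is much larger than this.

\begin{corollary}
Let $\tau$ be the algebro-geometric $\tau$-function attached to an integral
projective curve, of any genus and possibly singular, and a torsion free sheaf
of rank one on it \cite[Sect.~6]{sw}. Take as initial time any time at which the
zeros of $\tau$ are simple. Then $\tau$ is tame. Hence its zeros obey the
infinite Calogero-Moser hierarchy, their positions and momenta determine $\tau$
up to equivalence, and $(\ref{limit})$ holds.
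\end{corollary}

To see this, let $V$ be the corresponding point of the Segal-Wilson Grassmannian.
We use the following facts from \cite{sw}. Up to a scalar, $\tau_V$ depends
continuously on $V$, and its translate by $a$ in $x$ is $\tau_{e^{-az}V}$.
Multiplying $V$ by a function $\gamma$, holomorphic and invertible on
$1\le|z|\le\infty$, multiplies $\tau_V$ by some $e^{\ell(t)}$. Finally,
$\tau_V(x,0)\not\equiv0$ for every $V$ \cite[Prop.~8.6]{sw}.

The sheaf lies between the direct images of two line bundles on the
normalization $\Gamma$ of the curve. So $V_0\subset V\subset V_1$, where $V_0$,
$V_1$ belong to these bundles and $\dim V_1/V_0<\infty$. The Jacobian of $\Gamma$
is compact, and is covered by the bundles with transition functions $e^{P(z)}$,
where $P$ runs over a compact set of polynomials of bounded degree. Therefore
$e^{az}=e^{P}\gamma h$, with $P$ in that set, $\gamma$ as above, and $h$
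holomorphic and invertible on $\Gamma\setminus\{|z|>1\}$. As $h$ preserves $V_0$
and $V_1$, the space $h^{-1}V$ stays in a Grassmannian of $V_1/V_0$. So
$\gamma e^{-az}V$ stays in a compact set as $a$ runs over $\CC$. Every sequence of
translates of $\tau$, multiplied by suitable factors $e^{\ell(t)}$, thus has a
subsequence whose limit does not vanish identically at $t'=0$. By Hurwitz's
theorem the number of zeros in a unit disc is bounded, and each derivative of
$\log\tau$ of order $\ge2$ is bounded at distance $\ge\delta$ from the zeros.
This proves the corollary.

Since $f_{2,R}=z^2$, the first equation of the infinite hierarchy at the initial
time is $\pl_2\xi_i=-4\sum_{j\ne i}(x_i-x_j)^{-3}$, with an absolutely convergent
sum. Up to normalization this is the formal system of \cite{kr05}. For the
higher flows, a change of spectral parameter already enters the elliptic
Hamiltonians of \cite{pz}. We obtain the elliptic flows as limits of rational
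ones, and do not rederive the description of their Hamiltonians given there. We
do not claim that the series in $t'$ converge for every tame configuration,
although they do for (\ref{det2}) and in Corollary 2. Multiple zeros at the
initial time are not treated.

\section{Proof of theorem}

We take Shiota's theorem for finite configurations as known. The main step is
local: on a cluster, the polar part of $\pl_1\pl_n\log\tau$ is controlled by the
Cauchy data of that cluster and by the functions $\pl_1\pl_j\log\tau$, $j<n$,
near it. Induction on $n$ then gives bounds for the finite systems $S(R)$, and a
quantitative Liouville argument gives their convergence.

As in \cite{djkm}, let
$$
\hat w=\frac{\tau(t-[z^{-1}])}{\tau(t)}=\sum_{m\ge0}w_mz^{-m},\qquad
W=\sum_{m\ge0}w_m\pl_x^{-m},\qquad L=W\pl_xW^{-1},
$$
and put $v_n=v_n[\tau]=\pl_1\pl_n\log\tau$. In all estimates these are functions
of $x$ at $t'=0$. A prime on them means $\pl_x$, and differential polynomials
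involve only $\pl_x$. From $\pl_nW=-(L^n)_-W$ and
$L^n=\pl_x^n+[W,\pl_x^n]W^{-1}$ we have
\begin{equation}
v_n=\res L^n=-nw_n'+P_n(w_1,\dots,w_{n-1}),
\label{vw}
\end{equation}
with universal differential polynomials $P_n$. At a simple zero of $\tau$, the
function $v_n$ has at most a double pole and no residue. For (\ref{det}),
\begin{equation}
v_n=-n\tr\bigl((x-X)^{-2}(-Y)^{n-1}\bigr).
\label{vtr}
\end{equation}
We also use the Dubrovin-Natanzon form of the hierarchy (\cite{dn},
\cite[Theorem~2]{na}).
\begin{itemize}
\item[(DN)] Each $\pl_m\pl_n\log\tau$, and hence each derivative of $\log\tau$ of
order $\ge2$, is a universal differential polynomial in $v_1,v_2,\dots$.
\end{itemize}

Let us recall why (\ref{tauk}) is a $\tau$-function (compare \cite{ka}). The
operator $k(L(\tilde t))$ solves the Lax equations in $t$, because
$(k(L)^n)_+=f_n(L)_++c_{n0}$. Its $\tau$-function $\tau^k$ satisfies
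\begin{equation}
v_n[\tau^k]=\res k(L)^n=\sum_{m=1}^nc_{nm}v_m[\tau]+c_{n,-1}.
\label{vk}
\end{equation}
So $h=\log\tau^k(t)-\log\tau(\tilde t)$ has $\pl_1\pl_nh=c_{n,-1}$. By (DN),
$\pl_m\pl_nh$ is a differential polynomial in the $v_j$, depending only on $k$,
whose $x$-derivative vanishes on every solution. By (\ref{vw}) the initial jets
of the $v_j$ are arbitrary, so this polynomial is a constant, and $h$ is
quadratic. The changes of parameter form a group under composition, and
(\ref{vk}) is an action of this group. Note that $c_{nn}=1$, $c_{n,n-1}=0$ and
\begin{equation}
c_{nm}=n\alpha_{n-m-1}+(\hbox{a polynomial in the earlier }\alpha_j),
\qquad m\le n-2.
\label{tri}
\end{equation}
Hence, at any point where $\tau(x,0)\ne0$, a unique $k$ gives prescribed values
to all the $v_n[\tau^k]$.

Next we construct clusters. Suppose that each closed unit disc contains at most
$M$ positions. Put $d_l=(8M)^{-l}/M$, and call {\it $l$-components\/} the
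components of the graph which joins positions at distance $\le d_l$. A
$0$-component has at most $M$ points, since $M+1$ connected points would lie in a
unit disc. So for some $l<M$ its partitions into $l$-components and into
$(l+1)$-components coincide. Each part has diameter less than
$\rho=Md_{l+1}$, and lies at distance more than $d_l=8\rho$ from all other
positions. These parts are clusters, with $\rho_\nu=\rho$ and $a_\nu$ any point
of the part.

Now fix any splitting into clusters, each of at most $M$ points, and put
$$
A_\nu=\{2\rho_\nu\le|x-a_\nu|\le4\rho_\nu\},\qquad
E=\{x:|x-a_\nu|\ge2\rho_\nu\hbox{ for all }\nu\}.
$$
Then $A_\nu\subset E$. Let $E_R=E\cap\{|x|\le R\}$, fix an interior point $b$ of
$E$, and let $R$ be large. The letters $C$, $p$ denote constants which may
depend on $n$, $M$, $\rho_0$ and $b$, but not on $\nu$ or $R$. As the $a_\nu$ are
uniformly separated,
\begin{equation}
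\sum_{|a_\nu|\le R}|x-a_\nu|^{-2}\le C\log R,\qquad x\in E.
\label{sum}
\end{equation}

Let $v$ be meromorphic on $|x-a_\nu|\le3\rho_\nu$, with poles only at positions
of $S_\nu$, at most double and without residues. Let $\Pi_\nu v$ be the sum of
its polar parts. Then
\begin{equation}
|\Pi_\nu v(x)|\le\frac C{|x-a_\nu|^2}\max_{|y-a_\nu|=3\rho_\nu}|v(y)|,
\qquad|x-a_\nu|\ge2\rho_\nu.
\label{polar}
\end{equation}
Indeed, the maximum principle for $v\prod_{S_\nu}(x-x_i)^2$ bounds $v$ on the
circle $|y-a_\nu|=3\rho_\nu/2$, and integration over this circle gives
$$
\Pi_\nu v(x)=\frac1{2\pi i}\oint v(y)
\Bigl(\frac1{x-y}-\frac1{x-a_\nu}\Bigr)dy.
$$
The same use of the maximum principle extends a bound for $v_n$ on $E$ to the
points at distance $\ge\delta$ from the zeros. With (DN) and Cauchy's estimates
this gives a criterion for tameness.
\begin{itemize}
\item[(T)] A $\tau$-function whose zeros are simple and form a configuration is
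tame if and only if $v_n=O((1+|x|)^\eps)$ on $E$ for every $n$.
\end{itemize}
By (\ref{vk}), equivalence preserves tameness. We also need a criterion for
convergence. Call $\tau$ {\it normalized\/} if $\log\tau$ and its first
derivatives vanish at $(x,t')=(b,0)$. A factor $e^{\ell(t)}$ achieves this.
\begin{itemize}
\item[(C)] A normalized $\tau$-function is determined by its $v_n$. Suppose that
normalized $\tau$-functions have Cauchy data $S(R)$, and that their $v_n$ converge
locally uniformly on $E$. Then they converge to a $\tau$-function having the
whole configuration as Cauchy data, and their zeros $x_i(t')$ converge
coefficientwise. If the errors in the $v_n$ are $O(R^{-1+\eps})$ on compact sets,
so are those in the coefficients of the zeros.
\end{itemize}
In fact $\pl_n\log\tau=\int_b^xv_n$ at $t'=0$, a further integration gives
$\tau(x,0)$, and (DN) gives the remaining coefficients. So the coefficients of
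$\tau$ converge in the interior of $E$, and then everywhere by the maximum
principle. The Hirota equations pass to the limit. By Hurwitz's theorem the
limit has exactly the simple zeros $x_i$ at $t'=0$, and we have
$x_i(t')=(2\pi i)^{-1}\oint x\,\pl_x\log\tau\,dx$ on a small circle. Each step is
locally Lipschitz, which gives the statement on errors.

We come to the local step. Condition (\ref{adm}) below is Krichever's condition
at a pole \cite{kr78,kr05}, which also underlies the recurrence in \cite{sh}. The
description of wave operators by local conditions is in the spirit of
\cite{wi,bn}.

\begin{lemma}
If $\tau$-functions $\tau$ and $\tilde\tau$ have the same Cauchy data in a disc,
their zeros there being simple, then at $t'=0$ the coefficients of
$G=W^{-1}\tilde W=1+\sum_{m\ge1}g_m\pl_x^{-m}$ are holomorphic in that disc.
\end{lemma}

\noindent{\it Proof.}
Only the zeros $x_i$ need attention. Call a power series in $z^{-1}$
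{\it admissible\/} if near $x_i$ it has the form
\begin{equation}
\frac{c(z)}{x-x_i}+e(z)+O(x-x_i),\qquad e(z)=-(z+\xi_i)c(z).
\label{adm}
\end{equation}
Admissible series form a $\CC[z^{-1}]$-module. If such a series is $O(z^{-m})$,
its coefficient of $z^{-m}$ is holomorphic at $x_i$, as one sees from the
coefficient of $z^{1-m}$ in $e+(z+\xi_i)c=0$.

The wave function $w=\hat we^{\sum t_nz^n}$ has at most a simple pole at $x_i$
and satisfies $\pl_2w=w''+2v_1w$, where $v_1=-(x-x_i)^{-2}+O(1)$. The terms in
$(x-x_i)^{-2}$ of this equation say that $\hat w$, the symbol of $W$, is
admissible. So is the symbol of $\tilde W$. For $g$ holomorphic at $x_i$, the
symbol of $W\circ g$ is $\sum_lg^{(l)}(x)\pl_z^l\hat w/l!$. Its residue and
constant term at $x_i$ are
$$
c_g=\sum_l\frac{g^{(l)}(x_i)\,c^{(l)}}{l!},\qquad
e_g=\sum_l\frac{g^{(l+1)}(x_i)\,c^{(l)}+g^{(l)}(x_i)\,e^{(l)}}{l!},
$$
where $c$, $e$ belong to $\hat w$. Since
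$e^{(l)}=-(z+\xi_i)c^{(l)}-lc^{(l-1)}$, we get $e_g=-(z+\xi_i)c_g$, so this
symbol is admissible too.

If $g_0=1,g_1,\dots,g_{m-1}$ are holomorphic at $x_i$, it follows that the symbol
of
$$
\tilde W-W\sum_{j<m}g_j\pl_x^{-j}=g_m\pl_x^{-m}+\cdots
$$
is admissible. Hence $g_m$ is holomorphic at $x_i$. \hfill$\Box$

\begin{lemma}
Let $\tau$ and $\tilde\tau$ both have Cauchy data $S_\nu$ in the disc
$|x-a_\nu|\le4\rho_\nu$. Suppose that $B\ge1$ and that
$|v_j|,|\tilde v_j|\le B$, $|v_j-\tilde v_j|\le\eta$ on $A_\nu$ for all $j<n$.
Then
$$
|\Pi_\nu(v_n-\tilde v_n)(x)|\le CB^p\eta\,|x-a_\nu|^{-2},
\qquad|x-a_\nu|\ge2\rho_\nu.
$$
\end{lemma}

\noindent{\it Proof.}
A factor $e^{\ell(t)}$ changes neither the $v_j$ nor the Cauchy data, and it
multiplies $\hat w$ by an arbitrary series $1+O(z^{-1})$ with constant
coefficients. We may therefore assume that all $w_m$ and $\tilde w_m$, $m\ge1$,
vanish at $a_\nu+3\rho_\nu$.

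The following bounds hold on annuli around the circle $|x-a_\nu|=3\rho_\nu$. We
halve the width at each of the finitely many steps, so that Cauchy's estimates
give the same bounds for the derivatives which occur. Integrating (\ref{vw})
along paths of bounded length, we get by induction
$$
|w_m|,|\tilde w_m|\le CB^p,\qquad|w_m-\tilde w_m|\le CB^p\eta,\qquad m<n.
$$
The equation $\tilde W=WG$ reads
$$
\tilde w_m-w_m=g_m+\sum_{\substack{j+l+r=m\\ j,l\ge1,\ r\ge0}}
\binom{-j}{r}w_jg_l^{(r)}.
$$
It gives first $|g_m|\le CB^p\eta$ for $m<n$, and then
$|\tilde w_n-w_n-g_n|\le CB^p\eta$. By (\ref{vw}),
$|\tilde v_n-v_n+ng_n'|\le CB^p\eta$ on the circle. Lemma 1 gives
$\Pi_\nu g_n'=0$, so (\ref{polar}) completes the proof. \hfill$\Box$

\medskip
The entries of the Moser matrix of a cluster may be large when its eigenvalues
are not. The next lemma deals with this. It is a quantitative form of the known
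finiteness of the map which sends a Calogero-Moser pair to its two spectra
\cite{eg}. We write $r(\cdot)$ for the spectral radius.

\begin{lemma}
Let $X$, $Y$ be matrices of size $\le M$ such that $[X,Y]+I$ has rank one. After a
simultaneous conjugation, $\|X\|+\|Y\|\le C(1+r(X)+r(Y))$.
\end{lemma}

\noindent{\it Proof.}
Let $\mu$ be the infimum of $\|X\|+\|Y\|$ over the conjugates of the pair. If the
lemma fails, there are pairs $(X_l,Y_l)$ of one size with
$\mu_l/(1+r(X_l)+r(Y_l))\to\infty$ and $\|X_l\|+\|Y_l\|\le2\mu_l$. A subsequence
of $(X_l/\mu_l,Y_l/\mu_l)$ tends to a pair of nilpotent matrices whose commutator
has rank $\le1$. By Laffey's theorem \cite{la}, two complex matrices with such a
commutator are simultaneously triangularizable. The limit pair can thus be made
strictly triangular, and a further diagonal conjugation makes the sum of its norms
less than $1/2$. The same conjugation makes $\|X_l\|+\|Y_l\|<\mu_l$ for some large
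$l$, a contradiction. \hfill$\Box$

\medskip
Let $v_n^\nu$ be the function (\ref{vtr}) of the single cluster $S_\nu$, with
matrices $X_\nu$, $Y_\nu$. We claim that the configuration is tame if and only if,
for every $n$,
\begin{equation}
|v_n^\nu(x)|\le O((1+|a_\nu|)^\eps)\,|x-a_\nu|^{-2},
\qquad|x-a_\nu|\ge2\rho_\nu.
\label{cluster}
\end{equation}
If it is tame, apply Lemma 3 to $(X_\nu-a_\nu,Y_\nu)$. Since
$|\det(x-X_\nu)|\ge\rho_0^M$ on $A_\nu$, Cramer's rule bounds (\ref{vtr}) there
by $O((1+|a_\nu|)^\eps)$, and (\ref{polar}) gives (\ref{cluster}). Conversely,
letting $x\to\infty$ in (\ref{cluster}) bounds $\tr Y_\nu^{n-1}$, and Newton's
identities then bound the eigenvalues.

Suppose that the configuration comes from a tame $\tau$-function. We have
$$
v_n^\nu=\Pi_\nu v_n-\Pi_\nu(v_n-v_n^\nu).
$$
So (\ref{cluster}) follows by induction on $n$ from (\ref{polar}) and Lemma 2
with $\eta=2B$. This proves the first assertion of part (1).

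From now on the configuration is any tame one. Let $\tau_R$ be the determinant
(\ref{det}) of $S(R)$, and $v_n^R=v_n[\tau_R]$. We claim that for
$|a_\nu|\le R$ and $x\in E$,
\begin{equation}
|\Pi_\nu v_n^R(x)|\le O(R^\eps)\,|x-a_\nu|^{-2},\qquad
|v_n^R(x)|\le O(R^\eps).
\label{apriori}
\end{equation}
Assume this for the indices less than $n$. Lemma 2, applied to $\tau_R$ and the
determinant of $S_\nu$ with $\eta=2B=O(R^\eps)$, together with (\ref{cluster}),
gives the first bound. The second follows from (\ref{sum}), because
$v_n^R=\sum_\nu\Pi_\nu v_n^R$.

Choose any constants $\kappa_1,\kappa_2,\dots$, and define $k_R$ by
$$
u_n^R(b)=\kappa_n\quad(n\ge1),\qquad\hbox{where}\quad
u_n^R=v_n[\tau_R^{k_R}].
$$
By (\ref{vk}) and (\ref{tri}), each coefficient of $k_R$ is a fixed polynomial in
the $\kappa_j$ and the $v_j^R(b)$. It is therefore $O(R^\eps)$, and
$u_n^R=O(R^\eps)$ on $E$. The convergence of the $u_n^R$ rests on the following
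lemma.

\begin{lemma}
Suppose that the Cauchy data of each of $\tau$, $\tilde\tau$ form a union of
clusters containing $S(R)$. Suppose that $B\ge1$, and that for $j\le n$ we have
$v_j(b)=\tilde v_j(b)$ and $|v_j|,|\tilde v_j|\le B$ on $E_R$. Then
$$
|v_n(x)-\tilde v_n(x)|\le C(B\log R)^p\,\frac{1+|x|}R,\qquad x\in E_R.
$$
\end{lemma}

\noindent{\it Proof.}
We use induction on $n$, and write $K$ for any quantity of the form
$C(B\log R)^p$. Put $d=v_n-\tilde v_n$. The assertion is trivial for $|x|>R/2$.
Let $J$ be the set of $\nu$ for which the disc $|x-a_\nu|<2\rho_\nu$ meets the
disc $|x|<R-6$, and let $\Omega$ be the union of the large disc and these small
ones. Then $\pl\Omega\subset E_R$, and $A_\nu\subset E_R$ for $\nu\in J$. By
Lemma 2 and the induction hypothesis, which is not needed when $n=1$,
\begin{equation}
|\Pi_\nu d(y)|\le\frac{K(1+|a_\nu|)}{R\,|y-a_\nu|^2},
\qquad\nu\in J,\quad|y-a_\nu|\ge2\rho_\nu.
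\label{pd}
\end{equation}
The function $h=d-\sum_J\Pi_\nu d$ is holomorphic on $\overline\Omega$. Since
$d(b)=0$,
$$
d(x)=h(x)-h(b)+\sum_{\nu\in J}\bigl(\Pi_\nu d(x)-\Pi_\nu d(b)\bigr).
$$

Let $x\in E$, $|x|\le R/2$, and put $s=2(|x|+|b|+4)$. By (\ref{pd}) and
(\ref{sum}), $|h|\le K$ on $\pl\Omega$, hence on $\Omega$. Cauchy's estimate gives
$|h(x)-h(b)|\le Ks/R$. The terms with $|a_\nu|\le s$ contribute at most $Ks/R$,
again by (\ref{pd}) and (\ref{sum}). If $|a_\nu|>s$, then
$|\Pi_\nu d|\le K/(R|a_\nu|)$ on the disc $|y|\le3|a_\nu|/4$, while
$|x|,|b|\le|a_\nu|/2$. Therefore
$$
|\Pi_\nu d(x)-\Pi_\nu d(b)|\le\frac{Ks}{R\,|a_\nu|^2},
$$
and these terms also add up to at most $Ks/R$. \hfill$\Box$

\medskip
Apply Lemma 4 to $\tau_R^{k_R}$ and $\tau_{R'}^{k_{R'}}$, where $R\le R'\le2R$,
with $B=O(R^\eps)$. Summing over $R,2R,4R,\dots$, we see that $u_n^R$ has a limit
$u_n$ on $E$, and that
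\begin{equation}
|u_n(x)-u_n^R(x)|\le O(R^{-1+\eps})(1+|x|),\qquad x\in E_R.
\label{rate}
\end{equation}
Taking $R=|x|$ gives $u_n=O((1+|x|)^\eps)$ on $E$. By (C) and (T), the normalized
$\tau_R^{k_R}$ converge to a tame $\tau$-function which has the given Cauchy data
and satisfies $v_n(b)=\kappa_n$.

If $\tau$ is any tame $\tau$-function with these Cauchy data, take
$\kappa_n=v_n[\tau](b)$. Lemma 4, applied to $\tau$ and $\tau_R^{k_R}$, shows that
$v_n[\tau]=u_n$. So $\tau$ is the limit just constructed, up to a factor
$e^{\ell(t)}$. This is formula (\ref{limit}). Since a change of parameter can give
the $v_n(b)$ any values, two tame $\tau$-functions with the same Cauchy data are
equivalent. Part (1) is proved. The splitting into clusters was arbitrary, so
tameness of a configuration does not depend on it.

We turn to part (2). By Shiota's theorem and (\ref{tauk}), the zeros and momenta
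of $\tau_R^k$ solve the finite hierarchy with Hamiltonians $\tr f_n(-Y)$. Here the
term $c_{n1}\tr(-Y)$ accounts for the shift of $t_1$. Thus (\ref{rate}) and (C)
give the ``only if'' assertion, with the stated estimates.

Conversely, suppose that the solutions of (\ref{cm}) converge for some family of
changes of parameter. Write this family as $\beta_R\circ k_R$, with $k_R$ and its
limit $\tau$ as constructed above. We may assume that the configuration is not
empty. Fix $i$, let $y_m^R$ be the $t_m$-velocity at $t'=0$ of the $i$th zero of
$\tau_R^{k_R}$, and put $y_1^R=-1$. The $y_m^R$ converge. The $t_n$-velocity for
the parameter $\beta_R\circ k_R$ is
$$
\sum_{m=1}^nc_{nm}(\beta_R)\,y_m^R,
$$
and it converges by assumption. By (\ref{tri}), for $n\ge3$ it is $-n$ times the
coefficient of $z^{2-n}$ in $\beta_R$, plus a polynomial in the earlier
coefficients and the $y_m^R$. Hence $\beta_R$ converges coefficientwise to some
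$\beta$. By (\ref{vk}) and (C), the limits of our solutions are the zeros and
momenta of the tame $\tau$-function $\tau^\beta$.

Suppose next that the number of positions in $|x|\le r$ is $O(r^{2-\lambda})$,
where we may take $\lambda\le1$. We claim that for $R\le R'\le2R$,
\begin{equation}
|v_n^R(x)-v_n^{R'}(x)|\le O(R^{\eps-\lambda})(1+|x|)^\lambda,\qquad x\in E.
\label{sparse}
\end{equation}
If this holds for the smaller indices, then
$$
|\Pi_\nu(v_n^R-v_n^{R'})(x)|\le
O(R^{\eps-\lambda})(1+|a_\nu|)^\lambda|x-a_\nu|^{-2}.
$$
This follows from Lemma 2 when $|a_\nu|\le R$, and from (\ref{apriori}) when
$R<|a_\nu|\le R'$. We sum over $\nu$. For $|a_\nu|\le2(1+|x|)$ we use
(\ref{sum}). For the other terms we use $|x-a_\nu|\ge|a_\nu|/2$ and
$\sum_{2\le|a_\nu|\le2R}|a_\nu|^{\lambda-2}=O(\log R)$. This proves
(\ref{sparse}), so the $v_n^R$ themselves converge on $E$. Therefore $k_R$ has a
coefficientwise limit $k$. By (\ref{vk}) and (C), after normalization,
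$\tau_R^k\to\tau$ and $\tau_R\to\tau^{k^{-1}}$. This completes part (2).

For part (3), let $\tau$ be a tame $\tau$-function with the Cauchy data of
$\sigma$ and with $\kappa_j=\pl_1\pl_j\log\sigma(b,0)$ for $j=1,2,3$. Let
$\tau_0$ be its restriction to $t_4=t_5=\dots=0$. Both $F=\log\sigma$ and
$F=\log\tau_0$ satisfy
$$
\pl_1^4F+6(\pl_1^2F)^2+3\pl_2^2F-4\pl_1\pl_3F=0.
$$
Write $F=\log(x-x_i)+\varphi_i$ near a zero. The polar terms of this equation
give
\begin{equation}
\pl_2^2x_i=-4\varphi_i'''(x_i),\qquad
\pl_3x_i=-3\xi_i^2-3\varphi_i''(x_i).
\label{local}
\end{equation}

Put $\log(\sigma/\tau_0)=\sum h_{lm}(x)t_2^lt_3^m$. Suppose that the zeros of
$\sigma$ and $\tau_0$ agree modulo a monomial ideal $\mathfrak a$ of
$\CC[[t_2,t_3]]$, and let $t_2^lt_3^m\notin\mathfrak a$. Then $h_{lm}$ is entire.
By tameness, the maximum principle and Liouville's theorem, $h_{lm}^{(j)}$ is
constant whenever $j+l+m\ge2$. With our choice of $\kappa_1,\kappa_2,\kappa_3$,
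this gives
\begin{equation}
h_{00}''=0,\qquad h_{lm}'=0\quad(l+m\ge1).
\label{h}
\end{equation}
So the functions $\varphi_i''$ of $\sigma$ and $\tau_0$ also agree modulo
$\mathfrak a$.

The zeros agree modulo $(t_2^2,t_3)$, as the Cauchy data are the same. By the
first equation in (\ref{local}), agreement modulo $(t_2^l,t_3)$, $l\ge2$, implies
agreement modulo $(t_2^{l+2},t_3)$. Hence they agree modulo $t_3$. By the second
equation, agreement modulo $t_3^m$ implies agreement modulo $t_3^{m+1}$. So the
zeros coincide, and (\ref{h}) holds for all $l$, $m$. Thus
$\sigma=g(t_2,t_3)e^{ct_1}\tau_0$ for some series $g$ and constant $c$, and
$e^{ct_1}\tau$ is the required extension.

\begin{thebibliography}{99}

\bibitem{amm} H. Airault, H. P. McKean and J. Moser, Rational and elliptic
solutions of the Korteweg-de Vries equation and a related many-body problem,
Comm. Pure Appl. Math. {\bf30} (1977), 95--148.

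\bibitem{bn} D. Ben-Zvi and T. Nevins, From solitons to many-body systems,
arXiv:math/0310490.

\bibitem{cc} D. V. Chudnovsky and G. V. Chudnovsky, Pole expansions of nonlinear
partial differential equations, Nuovo Cimento B {\bf40} (1977), 339--353.

\bibitem{djkm} E. Date, M. Jimbo, M. Kashiwara and T. Miwa, Transformation groups
for soliton equations, in: Nonlinear Integrable Systems, World Scientific, 1983,
39--119.

\bibitem{dn} B. A. Dubrovin and S. M. Natanzon, Real theta-function solutions of
the Kadomtsev-Petviashvili equation, Math. USSR Izv. {\bf32} (1989), 269--288.

\bibitem{eg} P. Etingof and V. Ginzburg, Symplectic reflection algebras,
Calogero-Moser space, and deformed Harish-Chandra homomorphism, Invent. Math.
{\bf147} (2002), 243--348.

\bibitem{ha} L. Haine, KP trigonometric solitons and an adelic flag manifold,
SIGMA {\bf3} (2007), 015.

\bibitem{ka} M. Kazarian, KP hierarchy for Hodge integrals, Adv. Math. {\bf221}
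(2009), 1--21.

\bibitem{kr78} I. M. Krichever, Rational solutions of the Kadomtsev-Petviashvili
equation and integrable systems of $N$ particles on a line, Funct. Anal. Appl.
{\bf12} (1978), 59--61.

\bibitem{kr80} I. M. Krichever, Elliptic solutions of the Kadomtsev-Petviashvili
equation and integrable systems of particles, Funct. Anal. Appl. {\bf14} (1980),
282--290.

\bibitem{kr05} I. M. Krichever, Integrable linear equations and the
Riemann-Schottky problem, arXiv:math/0504192.

\bibitem{la} T. J. Laffey, Simultaneous triangularization of matrices: low rank
cases and the nonderogatory case, Linear and Multilinear Algebra {\bf6} (1978),
269--305.

\bibitem{mv} H. L. Montgomery and R. C. Vaughan, Hilbert's inequality, J. London
Math. Soc. (2) {\bf8} (1974), 73--82.

\bibitem{na} S. M. Natanzon, Formulas for $A_n$ and $B_n$-solutions of WDVV
equations, arXiv:hep-th/9904103.

\bibitem{pz} V. Prokofev and A. Zabrodin, Elliptic solutions to the KP hierarchy
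and elliptic Calogero-Moser model, arXiv:2102.03784.

\bibitem{sw} G. Segal and G. Wilson, Loop groups and equations of KdV type, Publ.
Math. IHES {\bf61} (1985), 5--65.

\bibitem{sh} T. Shiota, Calogero-Moser hierarchy and KP hierarchy, J. Math. Phys.
{\bf35} (1994), 5844--5849; arXiv:hep-th/9402021.

\bibitem{si} B. Simon, Trace Ideals and Their Applications, 2nd ed., Amer. Math.
Soc., 2005.

\bibitem{wi} G. Wilson, Collisions of Calogero-Moser particles and an adelic
Grassmannian, Invent. Math. {\bf133} (1998), 1--41.

\bibitem{za} A. Zabrodin, KP hierarchy and trigonometric Calogero-Moser
hierarchy, arXiv:1906.09846.

\end{thebibliography}

\end{document}
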